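\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{hyperref}
\usepackage[capitalize,nameinlink,noabbrev]{cleveref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\Leb}{\mathrm L}
\newcommand{\nor}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of Two Conditional Liouville Theorems for the Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the conditional Liouville theorems of Coiculescu and Yang from Chebyshev's inequality and Galdi's $\Leb^{9/2}$ criterion. The argument also raises both of their thresholds, $\frac19$ and $\frac{29}{193}$, to $\frac15$.
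\end{abstract}

\section{Introduction}

Viscosity drains energy from a moving fluid, so a steady flow that is unforced and at rest far away should be at rest everywhere. In three dimensions this remains unproved. The equations in question are the stationary Navier--Stokes equations on $\R^3$,
\begin{align}
    \label{eqn: SNS}
    -\Delta u + u\cdot\nabla u + \nabla P = 0, \qquad \Div u = 0,
\end{align}
for a smooth velocity $u$ and a smooth pressure $P$. A solution is called a \textit{$D$-solution} if
\begin{align}
    \label{eqn: D}
    \lim_{|x|\to\infty} u(x) = 0 \qquad \text{and} \qquad \int_{\R^3} |\nabla u|^2 \dd x < \infty.
\end{align}
In particular, a $D$-solution is bounded. The Liouville problem asks whether $u \equiv 0$ is the only one.

We recall the partial answers that bear on this note. Galdi shows in \cite[Theorem X.9.5]{G} that a $D$-solution in $\Leb^{9/2}(\R^3)$ vanishes, and Chae and Wolf weaken this hypothesis by a logarithm in \cite{CW}. A second group of results restricts a potential of the velocity. Seregin treats solutions in $\Leb^6 \cap \mathit{BMO}^{-1}$ in \cite{S1}. In \cite{S2}, and then in the work of Chae and Wolf \cite{CW2}, the $\Leb^s$ mean oscillation of the potential on a ball of radius $R$ centered at the origin may grow like $R^\alpha$, where $s>3$ and $\alpha = \alpha(s) \le \frac16$. Bang and Yang add a logarithmic factor in \cite{BY}.

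Coiculescu and Yang \cite{CY} consider $D$-solutions for which either the mean oscillation of a stream function or the line integral of the velocity has slow growth, uniformly in space. They cover $\R^3$ by elongated \textit{capsules} adapted to the flow. Their proof uses local estimates for the vorticity equation with drift, a maximal function along streamlines, and a covering lemma for capsules.

Our purpose is to show that these tools can all be dispensed with. Each hypothesis says that an average of $u$ at a large scale $r$ is uniformly small, while the Dirichlet integral says that $u$ is close to this average in $\Leb^2$. Hence $u$ can be large only on a small set. This gives the following two theorems.

\begin{theorem}
\label{thm: oscillation}
    Let $s \ge 1$, $0<\alpha<1$ and $C>0$. Let $u$ be a $D$-solution of the form $u = \curl\psi$, where $\psi \in \Leb^1_{\mathrm{loc}}(\R^3)$ obeys
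    \begin{align}
        \label{eqn: oscillation}
        \left(\fint_{B_R(x_0)} |\psi - (\psi)_{B_R(x_0)}|^s \dd x\right)^{\frac1s} \le C R^\alpha
        \qquad \text{for all } R>1,\ x_0 \in \R^3.
    \end{align}
    Then $u \in \Leb^p(\R^3)$ for all $p > \frac{4-2\alpha}{1-\alpha}$, and $u \equiv 0$ if $\alpha < \frac15$.
\end{theorem}

\begin{theorem}
\label{thm: line}
    Let $0<\beta<1$ and $C>0$. Let $u$ be a $D$-solution whose integrals along straight segments obey
    \begin{align}
        \label{eqn: line}
        \int_{x_0}^x u \cdot \mathrm d\ell \le C|x-x_0|^\beta
        \qquad \text{for all } x_0, x \in \R^3.
    \end{align}
    Then $u \in \Leb^p(\R^3)$ for all $p > \frac{4-2\beta}{1-\beta}$, and $u \equiv 0$ if $\beta < \frac15$.
\end{theorem}

The hypotheses are those of Theorems 1.1 and 1.2 in \cite{CY}. There, the first conclusion is $u \in \Leb^{p,\infty}$ for $p > \frac4{1-\alpha}$, with triviality for $\alpha<\frac19$. The second is $u \in \Leb^{p,\infty}$ for $p > \frac{4-34\beta/29}{1-\beta}$, with triviality for $\beta < \frac{29}{193}$. Since $\Leb^p \subset \Leb^{p,\infty}$, $\frac{34}{29}<2$ and $\frac19 < \frac{29}{193} < \frac15$, our theorems contain both results. They do not contain those of \cite{S2, CW2}, which use only balls centered at the origin and do not assume a finite Dirichlet integral.

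The earlier work closest to our method is that of Chamorro, Jarr\'in and Lemari\'e-Rieusset \cite[Theorem 1]{CJL}, who prove that solutions in $\Leb^p \cap \dot B^{3/p-3/2}_{\infty,\infty}$ with $\frac92<p<6$ are trivial. Their last step combines Galdi's criterion with the refined Sobolev inequality of G\'erard, Meyer and Oru \cite{GMO}. Our \cref{lem: level} is a weak-type form of that inequality, and its proof is the level set argument used by Ledoux \cite{L}, which is related to an earlier one of Chemin and Xu \cite{CX}. We claim no novelty for that argument. What we add is the observation that both hypotheses of \cite{CY} feed directly into it, once the average is taken against an arbitrary probability measure. No Besov spaces or maximal functions are then needed.

In \cref{sec: level} we prove the level set lemma. In \cref{sec: liouville} we apply it to prove both theorems, and we then show, as a supplement, that the endpoint exponents are also admissible. The equations enter only through Galdi's criterion, whose proof is recalled in the appendix. As for notation, $B_r(x)$ is the ball of radius $r$ about $x$, $B_r = B_r(0)$, $(\psi)_B$ is the mean of $\psi$ over $B$, and $\nor{\cdot}_p$ is the norm of $\Leb^p(\R^3)$. Constants implied by $\lesssim$ never depend on the point $x$ or on the radii $r$ and $R$.

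\section{Averages and a Level Set Lemma}
\label{sec: level}

Given a probability measure $\mu$ on the closed unit ball of $\R^3$, define the average of a continuous function $f$ at scale $r>0$ by
\begin{align*}
    A_r f(x) := \int f(x+ry) \dd\mu(y).
\end{align*}

\begin{lemma}
\label{lem: level}
    Let $f \in C^1(\R^3)$ be bounded, with $\nabla f \in \Leb^2(\R^3)$. Suppose that $\nor{A_r f}_\infty \lesssim r^{-a}$ for some $a>0$ and all $r>1$. Then $f \in \Leb^p(\R^3)$ for all $p > 2+\frac2a$.
\end{lemma}

\begin{proof}
    Since $|A_r f| \le \nor{f}_\infty$, the hypothesis extends to $r \le 1$: there is $M>0$ such that
    \begin{align}
        \label{eqn: small}
        \nor{A_r f}_\infty \le M r^{-a} \qquad \text{for all } r>0.
    \end{align}
    Next, $A_r f(x) - f(x) = \int\!\int_0^r y \cdot \nabla f(x+ty) \dd t \dd\mu(y)$, so Minkowski's inequality gives
    \begin{align}
        \label{eqn: close}
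        \nor{f - A_r f}_2 \le r \nor{\nabla f}_2.
    \end{align}
    Given $\lambda>0$, take $r = (2M/\lambda)^{1/a}$, so that $|A_r f| \le \lambda/2$ everywhere by \eqref{eqn: small}. Wherever $|f|>\lambda$ we then have $|f - A_r f| > \lambda/2$. By Chebyshev's inequality and \eqref{eqn: close},
    \begin{align*}
        |\{|f|>\lambda\}| \le \frac{4r^2}{\lambda^2} \nor{\nabla f}_2^2 = 4(2M)^{\frac2a} \nor{\nabla f}_2^2 \, \lambda^{-2-\frac2a}.
    \end{align*}
    Therefore $\int |f|^p \dd x = p\int_0^{\nor{f}_\infty} \lambda^{p-1} |\{|f|>\lambda\}| \dd\lambda$ is finite for $p>2+\frac2a$.
\end{proof}

\section{Conditional Liouville Theorems}
\label{sec: liouville}

By \eqref{eqn: D}, each component $u_i$ of a $D$-solution is bounded and has gradient in $\Leb^2$. To apply \cref{lem: level}, it remains to choose $\mu$. We shall use that, for $0<\gamma<1$,
\begin{align}
    \label{eqn: exponent}
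    2 + \frac2{1-\gamma} = \frac{4-2\gamma}{1-\gamma}, \qquad \text{and} \qquad \frac{4-2\gamma}{1-\gamma} < \frac92 \iff \gamma < \frac15.
\end{align}

\subsection{Line Integral Hypothesis}

Here we average over segments.

\begin{proof}[Proof of \cref{thm: line}]
    Exchanging $x_0$ and $x$ changes the sign of the integral in \eqref{eqn: line}, so the same bound holds for its absolute value. Fix $i \in \{1,2,3\}$ and let $\mu$ be the uniform probability measure on the segment from $-e_i$ to $e_i$. Then
    \begin{align*}
        |A_r u_i(x)| = \frac1{2r} \left| \int_{x-re_i}^{x+re_i} u \cdot \mathrm d\ell \right| \le C(2r)^{\beta-1}.
    \end{align*}
    \cref{lem: level} with $a = 1-\beta$ gives $u_i \in \Leb^p$ for all $p > \frac{4-2\beta}{1-\beta}$. If $\beta<\frac15$, we may take $p=\frac92$ by \eqref{eqn: exponent}, and Galdi's criterion (\cref{prop: galdi}) yields $u \equiv 0$.
\end{proof}

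\subsection{Mean Oscillation Hypothesis}

Here we average against a smooth bump. Fix a radial, nonnegative $\varphi \in C_c^\infty(B_1)$ with integral one, and write $\varphi_r(y) = r^{-3}\varphi(y/r)$.

\begin{proof}[Proof of \cref{thm: oscillation}]
    Let $\mathrm d\mu = \varphi \dd y$, and put $B = B_r(x)$ with $r>1$. Since $u = \curl(\psi - (\psi)_B)$, an integration by parts gives
    \begin{align*}
        A_r u(x) = \int_B u(y) \varphi_r(y-x) \dd y = \int_B \big(\psi(y) - (\psi)_B\big) \times \nabla\varphi_r(y-x) \dd y.
    \end{align*}
    As $|\nabla\varphi_r| \lesssim r^{-4}$, H\"older's inequality and \eqref{eqn: oscillation} imply
    \begin{align*}
        |A_r u(x)| \lesssim \frac1r \fint_B |\psi - (\psi)_B| \dd y \le C r^{\alpha-1}.
    \end{align*}
    \cref{lem: level} with $a = 1-\alpha$, applied to each component, gives $u \in \Leb^p$ for all $p > \frac{4-2\alpha}{1-\alpha}$. If $\alpha<\frac15$, we again take $p = \frac92$ and conclude by \cref{prop: galdi}.
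\end{proof}

\subsection{The Endpoint Exponents}

The proofs of both theorems are now complete. At the cost of using Plancherel's theorem, one can also reach the endpoints, by letting all the scales $r$ contribute at once. The inequality obtained in this way is a version of the one in \cite{GMO}.

\begin{proposition}
\label{prop: endpoint}
    \cref{thm: oscillation,thm: line} remain true for $p = \frac{4-2\alpha}{1-\alpha}$ and $p = \frac{4-2\beta}{1-\beta}$, respectively. In particular, $u \equiv 0$ also when $\alpha = \frac15$ or $\beta = \frac15$.
\end{proposition}

\begin{proof}
    All the measures used above are even. It therefore suffices to show that \cref{lem: level} holds with $p = 2+\frac2a$ when $\mu$ is even.

    In this case $A_r$ is the Fourier multiplier with symbol $m(r\xi)$, where $m(\xi) = \int \cos(\xi\cdot y) \dd\mu(y)$. We have $0 \le 1-m(\xi) \le \min\{|\xi|^2/2,\, 2\}$. Splitting the integral at $r = 2/|\xi|$, we find
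    \begin{align*}
        \int_0^\infty (1-m(r\xi))^2 \frac{\mathrm dr}{r^3} \le |\xi|^2.
    \end{align*}
    The function $g_r = f - A_r f$ lies in $\Leb^2$ by \eqref{eqn: close}, and $\nabla g_r = \nabla f - A_r\nabla f$. Thus $|\xi|\,|\widehat{g_r}| = (1-m(r\xi))\,|\widehat{\nabla f}|$, and the theorems of Plancherel and Tonelli give
    \begin{align}
        \label{eqn: square}
        \int_{\R^3} \int_0^\infty |g_r(x)|^2 \frac{\mathrm dr}{r^3} \dd x \le \nor{\nabla f}_2^2.
    \end{align}
    If $f(x) \ne 0$, then \eqref{eqn: small} shows that $|g_r(x)| \ge \frac12|f(x)|$ for all $r \ge \rho := (2M/|f(x)|)^{1/a}$. The inner integral in \eqref{eqn: square} is then at least $|f(x)|^2/(8\rho^2)$, and so
    \[
        \int_{\R^3} |f|^{2+\frac2a} \dd x \le 8(2M)^{\frac2a} \nor{\nabla f}_2^2. \qedhere
    \]
\end{proof}

\appendix

\section{Galdi's Criterion}

The following result, \cite[Theorem X.9.5]{G}, is also the final step in \cite{CY}. We include the standard proof to keep this note self-contained. It uses the fact that the Riesz transforms $\mathcal R_j$ are bounded on $\Leb^q(\R^3)$ for $1<q<\infty$; see \cite[Chapters II and III]{St}.

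\begin{proposition}[Galdi]
\label{prop: galdi}
    A smooth solution of \eqref{eqn: SNS} with $u \in \Leb^{9/2}(\R^3)$ has $u \equiv 0$.
\end{proposition}

\begin{proof}
    We first identify the pressure. Let $\Pi = \sum_{i,j} \mathcal R_i \mathcal R_j (u_i u_j) \in \Leb^{9/4}$. Both $-\Delta P$ and $-\Delta\Pi$ equal $\sum_{i,j}\partial_i\partial_j(u_iu_j)$, so $h = P-\Pi$ is harmonic. The mean value property and \eqref{eqn: SNS} give, for every $r>0$,
    \begin{align*}
        \nabla h = \varphi_r * \nabla h = \varphi_r * \big(\Delta u - \Div(u\otimes u) - \nabla\Pi\big).
    \end{align*}
    Moving the derivatives onto $\varphi_r$ and using H\"older's inequality, we obtain
    \begin{align*}
        \nor{\nabla h}_\infty \lesssim r^{-\frac83}\nor{u}_{9/2} + r^{-\frac73}\left(\nor{u}_{9/2}^2 + \nor{\Pi}_{9/4}\right).
    \end{align*}
    Letting $r \to \infty$ shows that $h$ is constant, so we may assume $P = \Pi$. Then $H = \frac12|u|^2 + P$ satisfies $Hu \in \Leb^{3/2}$.

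    Taking the scalar product of the momentum equation with $u$ yields
    \begin{align*}
        |\nabla u|^2 = \tfrac12\Delta|u|^2 - \Div(Hu).
    \end{align*}
    Fix a nonnegative $\eta \in C_c^\infty(B_2)$ equal to one on $B_1$, and test this identity with $\eta_R = \eta(\cdot/R)$. Since $\nor{\Delta\eta_R}_{9/5} \lesssim R^{-1/3}$, $\nor{\nabla\eta_R}_3 \lesssim 1$, and $\nabla\eta_R = 0$ on $B_R$, we get
    \begin{align*}
        \int_{B_R} |\nabla u|^2 \dd x
        &\le \int_{\R^3} \left(\tfrac12|u|^2\Delta\eta_R + Hu\cdot\nabla\eta_R\right) \mathrm dx \\
        &\lesssim R^{-\frac13}\nor{u}_{9/2}^2 + \nor{Hu}_{\Leb^{3/2}(\R^3\setminus B_R)}.
    \end{align*}
    The right-hand side tends to zero as $R \to \infty$. Hence $u$ is constant, and $u \in \Leb^{9/2}$ forces $u \equiv 0$.
\end{proof}

\end{document}
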